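\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate[1]{label=\textbf{\itshape\roman*)}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\A}{\mathcal A}
\newcommand{\Le}{\mathcal L}
\newcommand{\Ri}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\begin{document}

\begin{center}
{\LARGE\bf Suffix Tries Without Mixing}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\bf Abstract}

\medskip
The size of a suffix trie is known for memoryless and Markov sources. We describe the local structure of this tree for every stationary ergodic source of entropy $h>0$ on a finite alphabet: almost surely, every limit of its fringe is a mixture of Poisson tries. Under a non-lattice condition, already needed for memoryless sources, the limit is unique and explicit. The compact suffix tree with $n$ leaves then has almost surely $(J/h+o(1))n$ internal nodes, where $J$ is an explicit function of the source. If the source also has finite energy, the suffix trie has almost surely $(1/h+o(1))n$ internal nodes. No mixing is assumed. The fringe law holds in particular for the logarithmic and factorial infinite combs.

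\medskip
\noindent{\it MSC 2020}: 60C05, 60G10, 68P05, 37A35.

\noindent{\it Keywords}: suffix trie, suffix tree, ergodic source, entropy, fringe tree, variable length Markov chain
}

\section{Introduction}

The \emph{suffix trie} $\T_n$ stores the first $n$ suffixes of an infinite word according to their prefixes. Its internal nodes are the repeated factors of the word. Contracting its unary paths gives the compact \emph{suffix tree}, a basic structure in text indexing and Lempel--Ziv compression. The memory these structures use is measured by the number $S_n$ of internal nodes of $\T_n$ and by the number $B_n$ of branching nodes.

Their analysis is guided by the principle that a suffix trie resembles a trie of independent words, although the suffixes overlap. Blumer, Ehrenfeucht and Haussler \cite{BEH} studied average sizes for uniform letters. Jacquet and Szpankowski \cite{JS94} established the principle for memoryless sources. It was extended to Markov sources by Fayolle and Ward \cite{FW} for the depth, and by Jacquet and Szpankowski \cite{JS16} for the size: one has $\E S_n\sim n/h$, where $h$ is the entropy, except in a lattice case where small oscillations appear. The proofs use generating functions of pattern occurrences. We know of no determination of the size beyond Markov sources. For tries of \emph{independent} words, see Cl\'ement, Flajolet and Vall\'ee \cite{CFV} for dynamical sources, and Janson \cite{Ja12,Ja22} for fringe subtrees in the memoryless case.

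General sources are known to misbehave. The logarithmic laws for the height and the saturation level, due to Pittel \cite{Pi} for tries and to Szpankowski \cite{Sz} for suffix tries, assume mixing and exponential decay of word probabilities. C\'enac, Chauvin, Paccaut and Pouyanne \cite{CCPP} showed that these laws fail for simple variable length Markov chains, the infinite combs. What survives for all ergodic sources is that most leaves have depth $(1+o(1))\log n/h$ (Shields \cite{Sh92}, Ornstein and Weiss \cite{OW}). This does not determine the size, which depends on the last $O(1)$ levels above each leaf.

We prove that on these last levels the principle needs no mixing. Theorem~\ref{general} states that for \emph{every} stationary ergodic source with $h>0$, almost surely, all limits of the subtree counts of $\T_n$ are mixtures of those of tries built on a Poisson number of independent words. Theorem~\ref{fringe} identifies the mixture when the source is non-lattice. Each trie $\tau$ with $m\geqslant2$ leaves then appears as a subtree
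\[
\Big(\frac{p(\tau)}{h\,m(m-1)}+o(1)\Big)\,n
\]
times, where $p(\tau)$ is the probability that $m$ independent continuations of one random past form $\tau$. Writing $g_a$ for the conditional probability of the letter $a$ given the past, we also get
\[
\frac{B_n}n\longrightarrow\frac{\E\sum_a(1-g_a)\log(1-g_a)}{\E\sum_a g_a\log g_a}\qquad\text{almost surely.}
\]
Theorem~\ref{size} gives $S_n/n\to1/h$ almost surely when, in addition, the source has finite energy. This covers any non-lattice ergodic variable length Markov chain whose transition probabilities are bounded away from $0$, whatever its context tree. None of these results comes with an error term.

Generating functions are replaced by a compression argument. We hide a small random set of blocks of the text and show that the rest of the text cannot help to predict them. It follows that the occurrences of a rare word have independent continuations. The numbers of words with $m$ occurrences then satisfy a linear system, which we solve. That positive entropy forces the continuations of a long word to be nearly independent is an idea of Downarowicz and Lacroix \cite{DL}, who used it to bound the law of return times. We also use Barron's inequality on code lengths \cite{Ba}. The solution of the linear system is modelled on Mecke's characterization of Cox processes by thinning \cite{Me}.

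Section~\ref{sec:sources} introduces the sources and the non-lattice condition, with examples. Section~\ref{sec:rep} studies repeated words in an ergodic text. The three theorems are stated and proved in Section~\ref{sec:tries}.

\section{Ergodic sources and their periods}
\label{sec:sources}

A \emph{source} is a stationary ergodic sequence $(X_j)_{j\in\mathbb Z}$ over an alphabet $\A$ of $d$ letters, with entropy $h>0$. Logarithms are natural and $X_i^j=X_i\ldots X_j$. Let $\Le$ and $\Ri$ be the sets of left-infinite and right-infinite words. The past at time $j$ is $V_j=\ldots X_{j-1}X_j\in\Le$, and $\mu$ is its law. Let $g_x$ be the law of $X_1X_2\ldots$ given $V_0=x$, and $g(v|x)$ the $g_x$-probability of beginning with the finite word $v$. An identity in $x\in\Le$ and $a\in\A$ holds \emph{almost everywhere} if it holds for $\mu$-almost all $x$ and all $a$ with $g(a|x)>0$.

Since $h=-\E\log g(X_1|V_0)>0$, the ergodic theorem gives
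\begin{equation}\label{decay}
g(X_1^k|V_0)\to0\quad\text{and}\quad g(X_{1-k}^0|V_{-k})\to0\qquad\text{a.s. as }k\to\infty.
\end{equation}
In particular almost no $g_x$ has an atom, and the suffixes of $X_1X_2\ldots$ are almost surely distinct. Following Shields \cite{Sh97}, the source has \emph{finite energy} if there are $C$ and $\theta<1$ such that $g(v|x)\leqslant C\theta^{|v|}$ for all $v$ and almost all $x$.

Call a measurable function $u:\Le\times\mathbb R\to\mathbb R$ \emph{invariant} if
\begin{equation}\label{invariant}
u(xa,t)=u\big(x,t+\log g(a|x)\big)\qquad\text{almost everywhere.}
\end{equation}
A real number $\gamma$ is a \emph{period} of the source if every invariant function satisfies $u(x,t+\gamma)=u(x,t)$ almost everywhere. The periods form a closed subgroup of $\mathbb R$. The source is \emph{non-lattice} if this subgroup is $\mathbb R$. In the language of \cite{Ma,Kr}, this says that the Maharam extension of the one-sided shift is ergodic, or that this shift has type $\mathrm{III}_1$. We shall not need that theory.

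Periods are easy to find: one replaces a piece of the text by another and looks at how the probability changes. For a finite, possibly empty, word $v$, define a measure on $\Le\times\Ri$ by
\[
\omega_v(dx,dy)=\PP\big(V_0\in dx,\ X_1^{|v|}=v,\ X_{|v|+1}X_{|v|+2}\ldots\in dy\big).
\]

\begin{Prop}\label{periods}
Suppose that $\omega_v$ and $\omega_{v'}$ are nonzero and equivalent on a set $E$. Then every number in the essential range of $\Delta=\log(d\omega_v/d\omega_{v'})$ on $E$ is a period.
\end{Prop}

\pff
Let $u$ be invariant. Composing with $\arctan$ and convolving in $t$ with smooth approximate identities, we may assume that $u$ is bounded and uniformly Lipschitz in $t$. Put $\|F\|=\int|F(t)|e^{-|t|}dt$ and
\[
\psi(\gamma)=\E\|u(V_0,\cdot+\gamma)-u(V_0,\cdot)\|.
\]
For $(x,y)\in E$ let $U_k=u(xvy_1^k,\cdot)$ and $U'_k=u(xv'y_1^k,\cdot)$. By \eqref{invariant} and martingale convergence, almost everywhere on $E$,
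\[
U_k=U_k'(\cdot+\Delta_k),\qquad \Delta_k=\log\frac{g(vy_1^k|x)}{g(v'y_1^k|x)}\longrightarrow\Delta .
\]
Any almost sure property of the source holds for both $xvy$ and $xv'y$, almost everywhere on $E$. Approximate $x\mapsto u(x,\cdot)$ in mean by functions of finitely many last letters. Such a function eventually takes equal values at $xvy_1^k$ and $xv'y_1^k$. The ergodic theorem, applied to the approximation error, therefore shows that $\|U_k-U'_k\|$ has Ces\`aro limit $0$. It also shows that $\|U'_k(\cdot+\gamma)-U'_k\|$ has Ces\`aro limit $\psi(\gamma)$ for all rational $\gamma$, hence for all $\gamma$ by the Lipschitz property. Thus $\psi(\Delta)=0$ almost everywhere on $E$. As $\psi$ is continuous, it vanishes on the essential range.
\QED

\subsubsection*{Example 1: Markov sources and infinite combs}

Suppose that $g_x$ is the same for all $x$ in a set $\Le_0$ of positive measure, and that $\Le_0v\subset\Le_0$. Then $\omega_v=g(v|x)\,\omega_\emptyset$ on $\Le_0\times\Ri$, so $\log g(v|x)$ is a period if it is finite. Hence a Markov source is non-lattice as soon as the log-probabilities of its cycles do not lie in a discrete subgroup of $\mathbb R$. This is the usual condition of renewal theory.

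An infinite comb \cite{CCPP} is a binary source which starts afresh after each letter $1$. After a $1$, the words $1$ and $01$ have probabilities $23/24$ and $1/30$ in the logarithmic comb, and $1/2$ and $1/3$ in the factorial comb. Both combs are therefore non-lattice. The factorial comb has finite energy, since $g(v|x)\leqslant1/2$ when $|v|=2$.

\subsubsection*{Example 2: sources which do not mix}

Take any stationary ergodic sequence over a finite alphabet. Pair it with an independent memoryless sequence whose letters have probabilities $1/2$, $1/3$ and $1/6$. The resulting source has finite energy. Changing one letter of the second coordinate shows that $\log2$ and $\log3$ are periods. So a non-lattice source of finite energy can have any such sequence as a factor, for instance a coding of a rotation.

\section{Repeated words in an ergodic text}
\label{sec:rep}

In this section we look at the text from a random position, together with the positions whose pasts resemble it most, and we identify the limits of this picture. To avoid boundary terms, let $Y$ be the two-sided word of period $n$ with $Y_1^n=X_1^n$. Positions are taken modulo $n$, and $N(w)$ is the number of positions at which an occurrence of $w$ ends, with $N(\emptyset)=n$. The \emph{contexts} at $j$ are the words $Y_{j-k+1}^j$, $k\geqslant0$. We use three scales:
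\[
k_n=\Big\lfloor\frac{\log n}{2h}\Big\rfloor,\qquad L=\Big\lceil\frac{2\log n}h\Big\rceil,\qquad b=\lceil\log^2n\rceil .
\]

\subsection{Contexts and neighbours}

\begin{Lem}\label{regular}
Fix $M$. Almost surely, all but $o(n)$ positions $j$ are \emph{$M$-regular}, in the following sense:
\begin{enumerate}
\item the context of length $L$ at $j$ occurs only once;
\item the context of length $k_n$ at $j$ occurs more than $M$ times;
\item the latter has no other occurrence within distance $2b$.
\end{enumerate}
The same holds for the words of these lengths that start at $j$.
\end{Lem}

\pff
Let $T_k(j)$ be the least $s\geqslant1$ with $X_{j-s-k+1}^{j-s}=X_{j-k+1}^j$. The recurrence theorem (\cite{OW}, \cite[Section II.5]{Sh96}), applied to the reversed source, says that $k^{-1}\log T_k(0)\to h$ almost surely. The Shannon--McMillan--Breiman theorem says that the word $X_{1-k}^0$ has probability $e^{-hk+o(k)}$ almost surely. By Egorov's theorem and the ergodic theorem, all but $o(n)$ of the $j\leqslant n$ have the following property for $k=k_n$ and $k=L$: one has $T_k(j)\geqslant e^{2hk/3}$, and the word $X_{j-k+1}^j$ has probability at least $e^{-3hk/2}$.

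As $e^{2hL/3}>n$, the word $Y$ has $n-o(n)$ distinct factors of length $L$, which gives \textbf{\itshape i)}. At most $n^{3/4}$ words of length $k_n$ have probability at least $e^{-3hk_n/2}$, and those occurring at most $M$ times account for at most $Mn^{3/4}$ positions. This gives \textbf{\itshape ii)}. As $e^{2hk_n/3}>2b$ for large $n$, only $o(n)$ pairs of consecutive occurrences of a word of length $k_n$ are within distance $2b$, which gives \textbf{\itshape iii)}. The last assertion follows by translating $j$.
\QED

By \textbf{\itshape i)}, the $n$ shifts of $Y$ are distinct for large $n$, which we now assume. List the positions other than $j$ as $p_1(j),p_2(j),\ldots$ by decreasing length of the longest context shared with $j$, breaking ties by the order of $\{1,\ldots,n\}$. These are the \emph{neighbours} of $j$. Let $\ell_1(j)\geqslant\ell_2(j)\geqslant\cdots$ be the corresponding lengths. For $2\leqslant m<n$ put
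\begin{align*}
\kappa_m(j)&=\#\{\text{contexts $w$ at $j$}:\ N(w)=m\},\\
r_m(j)&=\#\{\text{contexts $w$ at $j$}:\ N(w)\geqslant m>N(wY_{j+1})\}.
\end{align*}
The context of length $k$ has $N\geqslant m$ exactly when $k\leqslant\ell_{m-1}(j)$. Hence
\begin{equation}\label{sumr}
\begin{gathered}
\kappa_m(j)=\ell_{m-1}(j)-\ell_m(j),\\
r_m(j)=\ell_{m-1}(j)-\ell_{m-1}(j+1)+1,\qquad \sum_jr_m(j)=n.
\end{gathered}
\end{equation}
If $\kappa_m(j)\geqslant1$, the contexts it counts all end at the same $m$ positions $j,p_1(j),\ldots,p_{m-1}(j)$. Thus $\{j:\kappa_m(j)\geqslant1\}$ splits into \emph{classes} of $m$ positions, and $\kappa_m$ is constant on each class.

\begin{Lem}\label{drop}
Let $E(m,K)$ be the set of positions $j$ having a context $w$ with $N(w)>K$ and $N(wY_{j+1})<m$. Then $|E(m,K)|\leqslant dmn/K$.
\end{Lem}

\pff
Fix a letter $a$. Among the words with $N(w)>K$ and $N(wa)<m$, keep those having no proper suffix with the same properties. No two of them end at the same position, so there are at most $n/K$ of them. Each is followed by $a$ fewer than $m$ times, and one of them ends at every $j\in E(m,K)$ with $Y_{j+1}=a$.
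\QED

\subsection{The text cannot be compressed}

Given $\varepsilon>0$, choose a positive transition kernel $q(a|x)$, depending on finitely many last letters of $x$, such that $-\E\log q(X_1|V_0)\leqslant h+\varepsilon$. A slightly smoothed Markov approximation of high order will do. The left side is at least $h$, and Pinsker's inequality gives
\begin{equation}\label{pinsker}
\E\big|q(a|V_0)-g(a|V_0)\big|\leqslant\sqrt{2\varepsilon}.
\end{equation}
Cut $\{1,\ldots,n\}$ into \emph{blocks} of length $b$ or $b+1$. Put $q_j(a)=q(a|V_{j-1})$ if the letters on which this depends lie in the block of $j$, and $q_j(a)=1/d$ otherwise. With these probabilities the blocks can be generated in any order.

\begin{Lem}\label{code}
Let $\mathcal Q_n$ be a deterministic finite family of probability measures on $\A^n$. Almost surely,
\[
\max_{Q\in\mathcal Q_n}\log Q(X_1^n)\leqslant\sum_{j=1}^n\log q_j(X_j)+\log|\mathcal Q_n|+\varepsilon n+o(n).
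\]
The same holds for a kernel that predicts each letter from those on its right.
\end{Lem}

\pff
Let $P$ be the law of $X_1^n$. The variable $\sum_QQ(X_1^n)/P(X_1^n)$ has mean at most $|\mathcal Q_n|$. By the Borel--Cantelli lemma it is eventually at most $n^2|\mathcal Q_n|$. Moreover $\log P(X_1^n)=-hn+o(n)$, while $\sum_j\log q_j(X_j)\geqslant-(h+\varepsilon)n+o(n)$ by the ergodic theorem. The argument does not depend on the direction of reading.
\QED

We shall select a set $D$ of \emph{hidden} blocks and call the other blocks, and their letters, \emph{visible}. There are only $e^{o(n)}$ possible sets $D$, so Lemma~\ref{code} can be applied to all of them at once.

\subsection{Uniform integrability}

Entropy arguments control most positions, whereas we want to count nodes. The next result prevents many nodes from being attached to a few exceptional positions.

\begin{Prop}\label{UI}
For every $m\geqslant2$, almost surely,
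\[
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_jr_m(j)\ind{r_m(j)>R}=0 .
\]
\end{Prop}

\pff
The contexts counted by $r_m(j)$ start at the points of an interval $I_j$ with $r_m(j)$ elements (the empty context starts at $j+1$). These intervals partition the positions, because the count of a word growing to the right from a given position falls below $m$ exactly once.

Fix $\eta>0$, and let $R$ be large in terms of $\eta$. If $r_m(j)>R$, write $u_j$ for the shortest of these contexts and $z_ju_j$ for the longest, so that $|z_j|=r_m(j)-1$. Choose another occurrence of $z_ju_j$ and call it the \emph{copy}. We show that many of the $z_j$ can be encoded cheaply by pointing to their copies.

\smallskip
\emph{Step 1: discarding exceptions.} Among the $j$ with $r_m(j)>R$, we discard four kinds in turn, and bound their contribution to $\sum r_m(j)$.
\begin{itemize}
\item $N(u_j)>e^{\eta r_m(j)}$. By Lemma~\ref{drop} the contribution is at most $dmn\sum_{r>R}re^{-\eta r}\leqslant\eta n$.
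\item $|z_ju_j|\geqslant2L$. At least half of the points of $I_j$ start a repeated word of length $L$, so the contribution is $o(n)$ by Lemma~\ref{regular}.
\item The copy is within distance $2b$. At each point of $I_j$, the word of length $k_n$ starting there either ends by position $j$, and then recurs within distance $2b$, or goes beyond $j$, and then occurs fewer than $m$ times. The contribution is again $o(n)$.
\item The occurrence of $z_ju_j$ ending at $j$ is not inside one block. The contribution is $O(Ln/b)=o(n)$.
\end{itemize}
Let $W$ be the sum of $r_m(j)$ over the remaining $j$. Hide each block independently with probability $1/2$. The copy of a remaining $j$ meets at most two blocks, both different from that of $j$. So with probability at least $1/8$, the position $j$ is hidden and its copy is visible. Fix $D$ such that the $j$ with this property contribute at least $W/8$. Their words $z_j$ occupy disjoint intervals, whose union $U$ satisfies $|U|\geqslant W/16$.

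\smallskip
\emph{Step 2: a family of codes.} A \emph{description} consists of a set of hidden blocks, a family of disjoint intervals of length at least $R$, each inside a hidden block, and for each interval $I$ a rank between $1$ and $e^{\eta(|I|+1)}$. There are at most $n/R$ intervals, so for large $R$ their endpoints can be chosen in at most $e^{\eta n}$ ways. Hence there are at most $e^{3\eta n+o(n)}$ descriptions.

A description defines a probability $Q$ on $\A^n$ as follows. Take the right-to-left kernel of Lemma~\ref{code}, with $\varepsilon=\eta$. Use it to generate the visible blocks and then the hidden ones, except on the intervals. On reaching an interval $I$, let $y$ be the part of its block lying to its right, which is already written. Rank all positions by decreasing length of the longest prefix of $y$ that can be read from there on visible letters, breaking ties by position. Take the position with the prescribed rank, and write in $I$ the $|I|$ letters preceding it. If this position does not exist or these letters are not all visible, write a fixed word.

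Consider the true text and the intervals of Step 1. At the interval of $z_j$, the word $y$ begins with $u_j$. The start of $u_j$ in the copy therefore has rank at most $N(u_j)\leqslant e^{\eta(|z_j|+1)}$. So some description satisfies $Q(X_1^n)=\prod_{i\notin U}q_i(X_i)$, and Lemma~\ref{code} yields
\begin{equation}\label{cheap}
\sum_{i\in U}-\log q_i(X_i)\leqslant4\eta n+o(n).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By the ergodic theorem there is an $s$, depending on $\eta$ but not on $R$, such that the average of $-\log q_i(X_i)$ exceeds $h/2$ on all but $\eta n+o(n)$ windows of $s$ consecutive positions. If $R\geqslant2s$, at least $|U|/2$ windows lie in $U$. Each position is in at most $s$ windows and the terms are nonnegative. So the left side of \eqref{cheap} is at least $\frac h2(|U|/2-\eta n)-o(n)$. It follows that $W\leqslant16(2+16/h)\eta n+o(n)$. Let $\eta\to0$ along a sequence.
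\QED

\subsection{Independence of the continuations}

Let $y_0(j)\in\Ri$ be the word following $j$ in $Y$, and $y_i(j)$ the word following $p_i(j)$. Put
\[
Z_j=\big(\ldots Y_{j-1}Y_j,\ (\kappa_m(j))_{m\geqslant2},\ (y_i(j))_{i\geqslant1}\big),
\]
with fixed values for indices $m,i\geqslant n$. Allowing $\kappa_m$ to be infinite, we regard $Z_j$ as a point of a compact product space. For a given realization of the source, let $\PP_n$ be the law of $(Z_{\mathbf j+j})_{j\in\mathbb Z}$, where $\mathbf j$ is a uniform position.

Let $\PP^*$ be a weak limit point of $(\PP_n)$. It is stationary, and by the ergodic theorem its letters form a copy of the source. We keep the names $X_j,V_j,\kappa_m(j),y_i(j)$ for its coordinates and omit the argument $j=0$. Set
\[
f_m(x)=\E^*(\kappa_m\mid V_0=x)\in[0,\infty],
\]
and use the convention $0\cdot\infty=0$.

\begin{Prop}\label{indep}
Almost surely, every limit point $\PP^*$ has the following properties.
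\begin{enumerate}
\item Given $(Z_j)_{j\leqslant0}$, the word $y_0=X_1X_2\ldots$ has law $g_{V_0}$.
\item For $m\geqslant2$ and every measurable $\varphi\geqslant0$ on $\Ri^m$ that is symmetric in its last $m-1$ arguments,
\[
\E^*\big(\kappa_m\,\varphi(y_0,\ldots,y_{m-1})\mid V_0=x\big)=f_m(x)\int\varphi\,dg_x^{\otimes m}.
\]
\end{enumerate}
\end{Prop}

\pff
\textbf{\itshape i)} Fix a letter $a$ and a locally constant function $\Phi$ of $(Z_j)_{j\leqslant0}$ with rational values in $[-1,1]$. There are countably many such pairs. For some $M$, the function $\Phi$ depends only on the last $M$ letters and, at each of the last $M$ positions, on $\kappa_2,\ldots,\kappa_M$ and the first $M$ letters of $y_1,\ldots,y_M$. Let $\Phi_j$ be its value at the position $j$ of $Y$.

Given $D$, we define a substitute $\Phi_j^D$. Suppose that $[j-M-L,j+1]$ lies in a hidden block. Then compute $\Phi^D_j$ like $\Phi_j$, using \eqref{sumr}, with two changes: shared contexts are cut at length $L$, and neighbours are sought only among the $p$ whose window $[p-L,p+M]$ is visible. For other $j$, or if there are fewer than $M$ such $p$, put $\Phi_j^D=0$. Thus $\Phi_j^D$ depends only on the visible letters and on the letters of the block of $j$ up to $j$.

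Fix a rational $\varepsilon\in(0,1/4]$ and $\beta=\pm\sqrt\varepsilon$. Generate the visible blocks and then the hidden ones, each from left to right, giving the letter $c$ at position $j+1$ the probability
\[
q_{j+1}(c)\Big(1+\beta\,\Phi_j^D\big(\ind{c=a}-q_{j+1}(a)\big)\Big).
\]
This defines a probability on $\A^n$ for each $D$ and each sign. Put $e_j=\ind{Y_{j+1}=a}-q_{j+1}(a)$. Since $\log(1+z)\geqslant z-z^2$ for $|z|\leqslant1/2$, Lemma~\ref{code} gives, almost surely,
\begin{equation}\label{bet}
\max_D\Big|\sum_j\Phi^D_je_j\Big|\leqslant2\sqrt\varepsilon\,n+o(n).
\end{equation}

Now keep the text fixed and hide each block independently with probability $\delta$. For all but $o(n)$ positions $j$, the interval $[j-M-L,j+1]$ lies in a block and $j-M+1,\ldots,j$ are $M$-regular. Each of these $M$ positions then shares with its first $M$ neighbours a longest context whose length is in $[k_n,L)$, and is at distance more than $2b$ from them. The windows of all these neighbours meet at most $2M^2$ blocks, none of which is the block of $j$. If the block of $j$ is hidden and these blocks are visible, then $\Phi_j^D=\Phi_j$. So the mean of $\Phi_j^D$ over $D$ differs from $\delta\Phi_j$ by at most $4M^2\delta^2$.

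Average \eqref{bet} over $D$, divide by $\delta n$, pass to the limit and use \eqref{pinsker}:
\[
\Big|\E^*\Big(\Phi\cdot\big(\ind{X_1=a}-g(a|V_0)\big)\Big)\Big|\leqslant\frac{2\sqrt\varepsilon}\delta+4M^2\delta+\sqrt{2\varepsilon}.
\]
Let $\varepsilon\to0$ and then $\delta\to0$. This shows that $X_1$ has conditional law $g(\cdot|V_0)$ given $(Z_j)_{j\leqslant0}$. Stationarity and successive conditioning give \textbf{\itshape i)}.

\smallskip
\textbf{\itshape ii)} Restrict to the open and closed set $\{\kappa_m\geqslant1\}$ and permute $y_1,\ldots,y_{m-1}$ uniformly at random. Under $\PP_n$ this amounts to choosing a uniform class and a uniform ordering of its $m$ positions. These positions have the same $\kappa_m$. Outside a set of probability $o(1)$, they also have the same last $k_n$ letters. Hence under $\PP^*$ the conditional law of $(y_0,\ldots,y_{m-1})$ given $(V_0,\kappa_m)$ is symmetric. By \textbf{\itshape i)}, under this law $y_0$ is independent of the other words and has law $g_{V_0}$. By symmetry the same is true of each $y_i$, so the conditional law is $g_{V_0}^{\otimes m}$.
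\QED

From now on we fix a realization for which Lemma~\ref{regular} and Propositions~\ref{UI} and~\ref{indep} hold for all values of their parameters.

\begin{Prop}\label{system}
For every limit point $\PP^*$ and every $m\geqslant2$, writing $g=g(a|x)$,
\begin{equation}\label{balance}
f_m(xa)=\sum_{l\geqslant m}\binom{l-1}{m-1}g^{m-1}(1-g)^{l-m}f_l(x)\quad\text{almost everywhere.}
\end{equation}
Moreover,
\begin{gather}
\E\sum_{l\geqslant2}f_l(V_0)\big(1-g(X_1|V_0)\big)^{l-1}=1,\label{flux}\\
\E\Big(f_m(V_0)\Big(1-\sum_ag(a|V_0)^m\Big)\Big)\leqslant1.\label{bound}
\end{gather}
\end{Prop}

\pff
A context at $j+1$ with $m$ occurrences extends a context at $j$ with $l\geqslant m$ occurrences. Hence the identity
\[
\kappa_m(1)=\sum_{l=m}^K\kappa_l\,\ind{\text{exactly $m-1$ of $y_1,\ldots,y_{l-1}$ begin with $X_1$}}
\]
holds under $\PP_n$ unless $\mathbf j\in E(m+1,K)$. It defines a closed set. By Lemma~\ref{drop}, this set has $\PP^*$-probability at least $1-d(m+1)/K$. So the identity with $K=\infty$ holds $\PP^*$-almost surely. Condition on $V_1=xa$ and use Proposition~\ref{indep} to get \eqref{balance}.

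Likewise, the sum $\sum_{l=2}^K\kappa_l\,\ind{\text{none of $y_1,\ldots,y_{l-1}$ begins with $X_1$}}$ is at most $r_2$, with equality outside $E(2,K)$. By Proposition~\ref{UI} its mean converges along the subsequence defining $\PP^*$. By the same proposition, Lemma~\ref{drop} and \eqref{sumr}, the limit tends to $1$ as $K\to\infty$. Proposition~\ref{indep} turns this into \eqref{flux}.

Finally $\kappa_m\leqslant r_m$ when $y_0,\ldots,y_{m-1}$ do not all begin with the same letter. Since $r_m$ has mean $1$, this gives \eqref{bound}.
\QED

\section{Fringe and size of suffix tries}
\label{sec:tries}

We first express the parameters of the trie in terms of the functions $f_m$. We then state the theorems and prove them by solving \eqref{balance}.

\subsection{Suffix tries}

The \emph{trie} of $m\geqslant2$ distinct infinite words is the following tree of finite words. Its internal nodes are the prefixes of at least two of the words. Its $m$ leaves are the shortest prefixes that single out one word. The suffix trie $\T_n$ is the trie of the words $X_iX_{i+1}\ldots$, $1\leqslant i\leqslant n$.

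The \emph{fringe} at an internal node $w$ is the trie of the words passing through $w$, with the prefix $w$ deleted. The \emph{stem} of $w$ is the length of the longest common prefix of these shortened words. A node is \emph{branching} if its stem is $0$. We study the following counts in $\T_n$:
\begin{itemize}
\item $F_n(\tau)$, the number of internal nodes whose fringe is a given trie $\tau$;
\item $S_n$, the number of internal nodes;
\item $S_n^{(R)}$, the number of internal nodes with stem less than $R$;
\item $B_n=S_n^{(1)}$, the number of internal nodes of the compact suffix tree.
\end{itemize}
If $\tau$ has $m$ leaves, let $p_x(\tau)$ be the probability that $m$ independent words of law $g_x$ have trie $\tau$, and let $p(\tau)=\int p_x(\tau)\mu(dx)$.

\subsection{From positions to nodes}

\begin{Prop}\label{count}
Along any subsequence on which $\PP_n\to\PP^*$, for every trie $\tau$ with $m\geqslant2$ leaves and every $R\geqslant1$,
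\begin{align*}
\frac{F_n(\tau)}n&\longrightarrow\frac1m\int f_m(x)\,p_x(\tau)\,\mu(dx),\\
\frac{S_n^{(R)}}n&\longrightarrow\sum_{m\geqslant2}\frac1m\int f_m(x)\Big(1-\sum_{|v|=R}g(v|x)^m\Big)\mu(dx).
\end{align*}
\end{Prop}

\pff
We first replace $\T_n$ by the trie of the $n$ words $Y_iY_{i+1}\ldots$. By Lemma~\ref{regular}, there are $n-o(n)$ indices $i\leqslant n-L$ at which the words $X_i^{i+L-1}$ are pairwise distinct. Restricted to these indices, the two tries coincide. Inserting a word alters the fringes only along one path, and at most one node of a path has fringe $\tau$. It also creates at most one branching node and destroys none. So an insertion changes $F(\tau)$ by at most $1$ and $S^{(R)}$ by at most $R$, and the replacement costs $o(n)$.

In the new trie, a node with $m$ leaves below it is a word with $N(w)=m$, which is a context at exactly $m$ positions. The number of nodes with fringe $\tau$ is thus
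\[
\frac1m\sum_j\kappa_m(j)\,\ind{y_0(j),\ldots,y_{m-1}(j)\text{ have trie }\tau}.
\]
The number of nodes with $m$ leaves and stem less than $R$ has the same form, with the event that these words do not all share their first $R$ letters. Both events depend on finitely many letters. If the words first differ after $s$ common letters, then $\kappa_m(j)\leqslant r_m(j+s)$. So the summands are uniformly integrable by Proposition~\ref{UI}, and Proposition~\ref{indep} gives their limiting means.

It remains to control large $m$ in the second formula. Let $2\leqslant l\leqslant K$. At most $n/l$ nodes have two children with $N\geqslant l$, since the nodes with $N\geqslant l$ form a tree with at most $n/l$ leaves. Any other branching node $w$ with $N(w)>K$ has a child with $1\leqslant N(wa)<l$, and so is counted by $r_l(j)$ for some $j\in E(l,K)$. The number of nodes with $N>K$ and stem less than $R$ is therefore at most
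\[
R\Big(\frac nl+\sum_{j\in E(l,K)}r_l(j)\Big).
\]
Divide by $n$ and let $n$, then $K$, then $l$ tend to infinity. The limit is $0$ by Lemma~\ref{drop} and Proposition~\ref{UI}.
\QED

\subsection{Arbitrary sources and non-lattice sources}

The following theorems are proved in Sections~\ref{ssec:general}, \ref{ssec:fringe} and~\ref{ssec:size}.

\begin{Th}[Fringe of an arbitrary source]\label{general}
For any stationary ergodic source with $h>0$ on a finite alphabet, the following holds almost surely. Every sequence of integers tending to infinity has a subsequence along which, for every trie $\tau$ with $m\geqslant2$ leaves,
\[
\frac{F_n(\tau)}n\longrightarrow\int_\Le\mu(dx)\int_0^\infty\frac{\rho_x(d\lambda)}\lambda\ e^{-\lambda}\frac{\lambda^m}{m!}\,p_x(\tau),
\]
and $B_n/n$ tends to the sum of these limits over the tries with a branching root. Here $(\rho_x)$ is a measurable family of measures on $(0,\infty)$, independent of $\tau$, such that $\rho_{xa}$ is almost everywhere the image of $\rho_x$ under $\lambda\mapsto g(a|x)\lambda$, and
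\[
\E\int_0^\infty\big(e^{-\lambda g(X_1|V_0)}-e^{-\lambda}\big)\rho_{V_0}(d\lambda)=1.
\]
\end{Th}

The factor $e^{-\lambda}\lambda^mp_x(\tau)/m!$ is the probability that a Poisson($\lambda$) number of independent continuations of $x$ form $\tau$. So only the intensity $\rho$ can depend on the subsequence. The periods of the source constrain it.

\begin{Th}[Fringe of a non-lattice source]\label{fringe}
If the source is non-lattice, then almost surely, for every trie $\tau$ with $m\geqslant2$ leaves,
\[
\frac{F_n(\tau)}n\longrightarrow F(\tau):=\frac{p(\tau)}{h\,m(m-1)},
\]
and
\[
\frac{B_n}n\longrightarrow\frac Jh,\qquad J=-\E\sum_{a\in\A}\big(1-g(a|V_0)\big)\log\big(1-g(a|V_0)\big).
\]
If the source is only assumed to have a period $\gamma>0$, then almost surely
\[
\limsup_{n\to\infty}\Big|\frac{F_n(\tau)}n-F(\tau)\Big|\leqslant\varepsilon_m(\gamma)F(\tau),
\]
where $\varepsilon_m(\gamma)=\frac2{(m-2)!}\sum_{l\geqslant1}|\Gamma(m-1+2i\pi l/\gamma)|$.
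\end{Th}

For instance $\varepsilon_2(\gamma)<10^{-5}$ when $\gamma\leqslant\log2$. The smallness of the oscillations, familiar for memoryless sources, thus has nothing to do with mixing.

\begin{Th}[Size of the suffix trie]\label{size}
If the source is non-lattice, then almost surely
\[
\lim_{R\to\infty}\ \lim_{n\to\infty}\frac{S_n^{(R)}}n=\frac1h,
\]
and hence $\liminf S_n/n\geqslant1/h$. If it also has finite energy, then $S_n/n\to1/h$ almost surely.
\end{Th}

By Example 1, both combs of \cite{CCPP} obey the fringe law of Theorem~\ref{fringe}, despite the polynomial height of one and the sublogarithmic saturation level of the other. For the factorial comb we also get $S_n\sim n/h$. The logarithmic comb does not have finite energy, and for its $S_n$ we obtain only the lower bound.

\begin{Rem}
{\rm Neither hypothesis can simply be dropped. Oscillations occur for uniform memoryless sources \cite{BEH,JS94}. As for finite energy, take the stationary concatenation of independent words $ww\#$, where $\PP(|w|=k)$ is proportional to $k^{-5/2}$ and $w$ is uniform in $\{0,1\}^k$ given its length. Example 1, with $k=1,2,3$, shows that this source is non-lattice. With probability tending to $1$, the first block with $|w|\geqslant n^{3/5}$ ends before time $n$, and the factors of $w$ longer than $3\log_2|w|$ are pairwise distinct. All of them are internal nodes. So $S_n/n\to\infty$ in probability, while $B_n/n\to J/h$.}
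\end{Rem}

\subsection{Fringe of an arbitrary source}
\label{ssec:general}

We prove Theorem~\ref{general}. By compactness, take a subsequence along which $\PP_n\to\PP^*$. For $0<s\leqslant1$ put
\[
G(x,s)=s\sum_{k\geqslant1}k\,f_{k+1}(x)(1-s)^{k-1}.
\]
Since $\sum_kk\binom lkg^k(1-g)^{l-k}(1-s)^{k-1}=lg(1-gs)^{l-1}$, equation \eqref{balance} gives
\begin{equation}\label{scaling}
G(xa,s)=G\big(x,g(a|x)s\big)
\end{equation}
almost everywhere, for all $s\in(0,1]$.

By \eqref{bound}, $\E\big(f_m(V_0)(1-\sum_ag(a|V_0)^2)\big)\leqslant1$ for all $m$. So $G(x,\cdot)$ is finite on $(0,1]$ for almost every $x$ such that $g(\cdot|x)$ is not a point mass. These $x$ have positive measure because $h>0$. By \eqref{scaling} finiteness passes from $x$ to $xa$, so by ergodicity it holds almost everywhere.

Let $c_k=g(X_{1-k}^0|V_{-k})$, which tends to $0$ by \eqref{decay}. For $s>1$ define $G(V_0,s)=G(V_{-k},c_ks)$ with $k$ so large that $c_ks\leqslant1$. By \eqref{scaling} this does not depend on $k$, and \eqref{scaling} now holds for all $s>0$.

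The function $G(x,s)/s$ is completely monotone on $(0,1)$, being a power series in $1-s$ with nonnegative coefficients. By the definition of the extension, $G(V_0,s)/s$ is then completely monotone on every $(0,1/c_k)$, hence on $(0,\infty)$. By Bernstein's theorem, $G(x,s)/s$ is the Laplace transform of a unique measure $\sigma_x$ on $[0,\infty)$, which depends measurably on $x$ by Laplace inversion.

By \eqref{scaling}, $\sigma_{xa}$ is $g(a|x)$ times the image of $\sigma_x$ under $\lambda\mapsto g(a|x)\lambda$. In particular $\sigma_{V_k}(\{0\})=g(X_1^k|V_0)\,\sigma_{V_0}(\{0\})\to0$. This sequence is stationary, so there is no atom at $0$. The measures $\rho_x(d\lambda)=\sigma_x(d\lambda)/\lambda$ then transform as stated in the theorem, and
\begin{equation}\label{poisson}
G(x,s)=\int s\lambda e^{-s\lambda}\rho_x(d\lambda),\qquad f_{k+1}(x)=\int e^{-\lambda}\frac{\lambda^k}{k!}\,\rho_x(d\lambda).
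\end{equation}
The second formula comes from expanding $G(x,s)/s$ at $s=1$. Substituting it in \eqref{flux} gives the normalization of $\rho$, and substituting it in Proposition~\ref{count} gives the limits.
\QED

\subsection{Fringe of a non-lattice source}
\label{ssec:fringe}

We prove Theorem~\ref{fringe}. Let $\gamma>0$ be a period and consider any limit point $\PP^*$. By \eqref{scaling}, the function $u(x,t)=G(x,e^t)$ is invariant. It is continuous in $t$, so $u(x,\cdot)$ is $\gamma$-periodic for almost every $x$. Its mean over a period is the same at $x$ and at $xa$. By ergodicity this mean is a constant $c$.

We claim that $c=1/h$. Let $\Theta(x,\cdot)$ be the periodic primitive of $u(x,\cdot)-c$ with mean zero. It is invariant, and $|\Theta|\leqslant c\gamma$ because $u\geqslant0$. For $g=g(a|x)$, termwise integration gives
\[
\sum_{k\geqslant1}f_{k+1}(x)(1-g)^k=\int_{\log g}^0u(x,t)\,dt=-c\log g+\Theta(x,0)-\Theta(xa,0).
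\]
Take expectations with $x=V_0$ and $a=X_1$. By \eqref{flux} and stationarity, $1=ch$.

By \eqref{poisson} and uniqueness of Laplace transforms, the image $\bar\rho_x$ of $\rho_x$ under the logarithm is a $\gamma$-periodic measure. Averaging the first formula of \eqref{poisson} over a period of $\log s$ shows that $\bar\rho_x([0,\gamma))=c\gamma=\gamma/h$. Put $\varphi_k(t)=e^{kt-e^t}/k!$. Then
\[
f_{k+1}(x)=\int_{[0,\gamma)}\sum_{l\in\mathbb Z}\varphi_k(t+l\gamma)\,\bar\rho_x(dt),
\]
and Poisson's summation formula gives
\[
\sum_{l\in\mathbb Z}\varphi_k(t+l\gamma)=\frac1{\gamma\,k!}\sum_{l\in\mathbb Z}\Gamma\Big(k+\frac{2i\pi l}\gamma\Big)e^{-2i\pi lt/\gamma}.
\]
Isolating the term $l=0$, with $k=m-1$, we obtain
\[
\Big|f_m(x)-\frac1{h(m-1)}\Big|\leqslant\frac{\varepsilon_m(\gamma)}{h(m-1)}\qquad\text{almost everywhere.}
\]
This holds for every limit point, so Proposition~\ref{count} gives the last assertion of the theorem.

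If the source is non-lattice, let $\gamma\to0$. The Gamma function decays exponentially on vertical lines, so $\varepsilon_m(\gamma)\to0$. Every limit point therefore satisfies
\begin{equation}\label{fm}
f_m=\frac1{h(m-1)}\qquad\text{almost everywhere,}
\end{equation}
and the limits in Proposition~\ref{count} hold along the full sequence. This gives the law for $F_n(\tau)$. The law for $B_n$ is the case $R=1$, because
\[
\sum_{m\geqslant2}\frac{z^m}{m(m-1)}=z+(1-z)\log(1-z)\qquad(0\leqslant z\leqslant1).
\]
\QED

\subsection{Size of the suffix trie}
\label{ssec:size}

We prove Theorem~\ref{size}. By \eqref{fm} and Proposition~\ref{count},
\[
\frac{S_n^{(R)}}n\longrightarrow\frac1h\sum_{m\geqslant2}\frac1{m(m-1)}\,\E\Big(1-\sum_{|v|=R}g(v|V_0)^m\Big).
\]
Since $g_{V_0}$ has no atom, the right side increases to $1/h$ as $R\to\infty$.

Assume now finite energy. For $i<i'$, the event that the suffixes starting at $i$ and $i'$ share $k$ letters prescribes the $k$ letters following $V_{i'-1}$, even if the two occurrences overlap. It thus has probability at most $C\theta^k$. By a union bound and the Borel--Cantelli lemma, the maximal depth $H_n$ of an internal node is eventually at most $C'\log n$ for a constant $C'$, a bound due to Shields \cite{Sh97}.

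Let $a_j$ be the number of nonempty words whose second occurrence in $X_1X_2\ldots$ ends at $j$. It is a function of $X_1^j$, and $a_j\leqslant H_j$. These words are suffixes of one another, so their first occurrences all end at the same $j'<j$. Let $A_j$ be the event that $a_j\geqslant1$ and $X_{j+1}^{j+R}=X_{j'+1}^{j'+R}$. As above, $\PP(A_j\mid V_j)\leqslant C\theta^R$. Along each residue class modulo $R$, the variables
\[
\min(a_j,C'\log j)\,\big(\mathbf 1_{A_j}-\PP(A_j\mid V_j)\big)
\]
are martingale differences bounded by $C'\log j$. Their sum up to $n$ is almost surely $o(n)$, and the truncation affects finitely many terms. Since $\sum_{j\leqslant n}a_j\leqslant S_n$, we get
\[
\sum_{j\leqslant n}a_j\mathbf 1_{A_j}\leqslant C\theta^RS_n+o(n).
\]

A nonempty internal node of $\T_n$ with stem at least $R$ is counted by $a_j\mathbf 1_{A_j}$ for some $j\leqslant n+H_n$. The indices $j>n$ contribute $O(\log^2n)$. Hence
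\[
(1-C\theta^R)\,S_n\leqslant S_n^{(R)}+o(n)\leqslant\frac nh+o(n).
\]
Letting $R\to\infty$ gives $\limsup S_n/n\leqslant1/h$, which matches the lower bound.
\QED

\begin{thebibliography}{99}

\bibitem{Ba} A.~R. Barron. \emph{Logically smooth density estimation}. PhD thesis, Stanford University, 1985.

\bibitem{BEH} A.~Blumer, A.~Ehrenfeucht and D.~Haussler. Average sizes of suffix trees and DAWGs. \emph{Discrete Appl. Math.} 24, 1989.

\bibitem{CCPP} P.~C\'enac, B.~Chauvin, F.~Paccaut and N.~Pouyanne. Uncommon suffix tries. arXiv:1112.4131, 2011.

\bibitem{CFV} J.~Cl\'ement, P.~Flajolet and B.~Vall\'ee. Dynamical sources in information theory: a general analysis of trie structures. \emph{Algorithmica} 29, 2001.

\bibitem{DL} T.~Downarowicz and Y.~Lacroix. The law of series. \emph{Ergodic Theory Dynam. Systems} 31, 2011. arXiv:0810.4504.

\bibitem{FW} J.~Fayolle and M.~D. Ward. Analysis of the average depth in a suffix tree under a Markov model. \emph{DMTCS Proc.} AD, 95--104, 2005.

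\bibitem{JS94} P.~Jacquet and W.~Szpankowski. Autocorrelation on words and its applications: analysis of suffix trees by string-ruler approach. \emph{J. Combin. Theory Ser. A} 66, 1994.

\bibitem{JS16} P.~Jacquet and W.~Szpankowski. Average size of a suffix tree for Markov sources. arXiv:1605.02123, 2016.

\bibitem{Ja12} S.~Janson. Renewal theory in the analysis of tries and strings. \emph{Theoret. Comput. Sci.} 416, 2012.

\bibitem{Ja22} S.~Janson. Central limit theorems for additive functionals and fringe trees in tries. \emph{Electron. J. Probab.} 27, 2022. arXiv:2003.02725.

\bibitem{Kr} W.~Krieger. On ergodic flows and the isomorphism of factors. \emph{Math. Ann.} 223, 1976.

\bibitem{Ma} D.~Maharam. Incompressible transformations. \emph{Fund. Math.} 56, 1964.

\bibitem{Me} J.~Mecke. Eine charakteristische Eigenschaft der doppelt stochastischen Poissonschen Prozesse. \emph{Z. Wahrsch. Verw. Gebiete} 11, 1968.

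\bibitem{OW} D.~S. Ornstein and B.~Weiss. Entropy and data compression schemes. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\bibitem{Pi} B.~Pittel. Asymptotical growth of a class of random trees. \emph{Ann. Probab.} 13, 1985.

\bibitem{Sh92} P.~C. Shields. Entropy and prefixes. \emph{Ann. Probab.} 20, 1992.

\bibitem{Sh96} P.~C. Shields. \emph{The Ergodic Theory of Discrete Sample Paths}. American Mathematical Society, 1996.

\bibitem{Sh97} P.~C. Shields. String matching bounds via coding. \emph{Ann. Probab.} 25, 1997.

\bibitem{Sz} W.~Szpankowski. Asymptotic properties of data compression and suffix trees. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\end{thebibliography}

\end{document}
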